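\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title[Lipschitz Bebutov--Kakutani theorem and local compactness]
{The Lipschitz Bebutov--Kakutani embedding theorem for locally compact group actions, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

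\begin{document}

\begin{abstract}
Let $G$ be a connected separable group with a complete compatible right-invariant metric. Consider the statement that a compact metrizable $G$-space equivariantly embeds into the shift on one-Lipschitz maps $G\to[0,1]$ whenever its fixed point set embeds into $[0,1]$. We prove that it holds if and only if $G$ is locally compact. This extends a theorem of Gutman, Huo and Ouyang on connected Lie groups and solves a problem they posed. For a disconnected locally compact group we reduce the embedding problem to the fixed points of the identity component. We also characterize the separable metrizable groups that have a universal compact metrizable $G$-space, and give an embedding criterion for path-connected groups.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bebutov and Kakutani \cite{Beb40,Kak68}, a flow on a compact metrizable space is a subsystem of the shift on $C(\R)$ exactly when its fixed point set is homeomorphic to a subset of $I=[0,1]$. Chen \cite{Chen75} proved the same for connected Lie groups, and Jaworski \cite{Jaw74,Aus88} for connected locally compact groups.\footnote{Chen also treated a class of generalized Lie groups; see the introduction of \cite{GHO26}.} Their method is to restrict the action to one-parameter subgroups.

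It is harder to obtain a compact target. Gutman, Jin and Tsukamoto \cite{GJT19} showed that one-Lipschitz functions suffice for $\R$-actions. For $\R^k$ this was proved by Gutman and Huo \cite{GH25} under an assumption on stabilizers, and by Gutman, Huo and Tsukamoto \cite{GHT25} in general. The strongest result known to us is that of Gutman, Huo and Ouyang \cite{GHO26}, which covers connected Lie groups. They ask in \cite[Problem 1.3]{GHO26} whether it extends to connected locally compact second-countable groups with a proper metric. We answer this question and then examine how much further the theorem can go.

Throughout the paper, $G$ is a separable metrizable topological group with identity $e$ and identity component $G_0$, and $d$ is a compatible right-invariant metric on $G$. A \textbf{$G$-action} $(X,G)$ is a continuous action on a compact metrizable space. For a subgroup $H$, let $\fix(X,H)$ be the set of points fixed by $H$. We give $C(G)$ the compact-open topology and the shift $(gu)(h)=u(hg)$. The subspace
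\[
\lip_1(G,I)=\{u\colon G\to I : |u(g)-u(h)|\le d(g,h)\text{ for all }g,h\in G\}
\]
is itself a $G$-action, and its topology is that of pointwise convergence.

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ be locally compact. The following are equivalent for a $G$-action $(X,G)$.
\begin{enumerate}
\item $X$ equivariantly embeds into $\lip_1(G,I)$.
\item $X$ equivariantly embeds into $C(G)$.
\item $\fix(X,G_0)$ equivariantly embeds into $C(G/G_0)$.
\end{enumerate}
In particular, if $G$ is also connected, then $X$ equivariantly embeds into $\lip_1(G,I)$ if and only if $\fix(X,G)$ topologically embeds into $I$.
\end{theorem}

The last assertion solves \cite[Problem 1.3]{GHO26}, without assuming that $d$ is proper. We follow the plan of \cite{GHO26}: first embed into $C(G)$, then apply an injective smoothing operator. Their operator comes from the heat semigroup of a Lie group. Ours is built from one-dimensional convolutions on a sequence of Lie quotients, each acting on its own component of a martingale decomposition.

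\begin{remark}
For disconnected groups $\fix(X,G)$ is not the only obstruction \cite[Remark 1.2]{GHO26}. Theorem \ref{thm:main} shows that every obstruction lies in the action of the totally disconnected group $G/G_0$ on $\fix(X,G_0)$. For example, $X$ always embeds if $G_0$ has no fixed point. If $G/G_0$ is discrete, then (3) is the usual shift embedding problem, in which mean dimension plays a role \cite{LW00}.
\end{remark}

The converse involves the following covering condition.
\begin{enumerate}
\item[(S)] For every neighborhood $W$ of $e$ there is a neighborhood $V$ of $e$ such that, for every neighborhood $U$ of $e$, we have $V\subset FUF'$ for some finite sets $F\subset W$ and $F'\subset G$.
\end{enumerate}
Conditions of this kind are due to Solecki \cite{Sol00} and were studied by Malicki \cite{Mal08a,Mal08b} and Rosendal \cite{Ros13}.\footnote{We claim no novelty for (S) or for Lemma \ref{lem:complete}. To our knowledge (S) itself goes back to \cite{Sol00}, and \cite{Mal08a} gives a Polish group that satisfies it without being locally compact. Our proofs do not use these papers.}

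\begin{theorem}\label{thm:universal}
The following are equivalent.
\begin{enumerate}
\item $G$ satisfies {\rm(S)}.
\item Every $G$-action equivariantly embeds into $\lip_1(G,I)^{\N}$.
\item There is a $G$-action $(Z,G)$ such that every $G$-action whose fixed point set embeds into $I$ equivariantly embeds into $Z$.
\end{enumerate}
If $d$ is complete, they hold if and only if $G$ is locally compact.
\end{theorem}

Universal compact $G$-spaces were known to exist for locally compact groups \cite{AdV87}. If one asks only for Borel embeddings, then $\lip_1(G,I)^{\N}$ is universal for every Polish group; see \cite{Hjo99}.

\begin{corollary}\label{cor:converse}
Suppose that $G$ is connected and $d$ is complete. Then $G$ is locally compact if and only if every $G$-action whose fixed point set embeds into $I$ equivariantly embeds into $\lip_1(G,I)$.
\end{corollary}

So the Lipschitz Bebutov--Kakutani theorem fails for every infinite-dimensional separable Banach space, and by Theorem \ref{thm:universal} no other compact metrizable target repairs it. The same holds for the unitary group of $\ell^2$, which fails (S) because no nonempty open subset is covered by finitely many two-sided translates of every other one \cite{Mal08b}. For such groups the classical theorem survives, and we can still say which actions admit a Lipschitz embedding.

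\begin{theorem}\label{thm:path}
Suppose that the path component of $e$ is dense in $G$. Let $(X,G)$ be a $G$-action.
\begin{enumerate}
\item $X$ equivariantly embeds into $C(G)$ if and only if $\fix(X,G)$ topologically embeds into $I$.
\item $X$ equivariantly embeds into $\lip_1(G,I)$ if and only if
\begin{enumerate}
\item[(a)] the continuous equivariant maps $X\to\lip_1(G,I)$ separate points, and
\item[(b)] one of them is injective on $\fix(X,G)$ and sends every other point to a nonconstant function.
\end{enumerate}
If $X$ has no fixed point, then {\rm(a)} alone suffices.
\end{enumerate}
\end{theorem}

We have not been able to replace completeness of $d$ in Corollary \ref{cor:converse} by the assumption that $G$ is Polish. A positive answer to the following question would do so.

\begin{problem}
Is every connected Polish group satisfying (S) locally compact?
\end{problem}

\section{Preliminaries}

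Write $|g|=d(g,e)$ and $B_r=\{g\in G:|g|<r\}$. Right invariance gives $d(g,h)=|gh^{-1}|$, $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. The norm of a function is the supremum norm. We fix a $G$-action $(X,G)$ and a compatible metric $\rho$ on $X$. By compactness, $\sup_x\rho(gx,x)\to0$ as $g\to e$.

\subsection{Equivariant maps}
For $f\in C(X)$ define $J_f\colon X\to C(G)$ by $J_f(x)(g)=f(gx)$. This map is continuous and equivariant. Every continuous equivariant map $\Phi\colon X\to C(G)$ has this form, with $f(x)=\Phi(x)(e)$. Since $X$ is compact, $J_f$ is an embedding once it is injective.

We say that $f$ \textbf{distinguishes} a set $P\subset X\times X$ if $J_f(x)\ne J_f(y)$ for all $(x,y)\in P$. For compact $P$ this is an open condition on $f\in C(X)$. So is the condition that $J_f(x)$ be nonconstant for all $x$ in a given compact set.

\subsection{Orbit-Lipschitz functions}
Put
\[
L(f)=\sup_{x\in X,\ g\ne e}\frac{|f(gx)-f(x)|}{|g|},\qquad
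\cA(X)=\{f\in C(X):L(f)<\infty\}.
\]
As in \cite{Zuc24}, such functions are called orbit-Lipschitz. They form a unital algebra that is closed under composition with Lipschitz maps $\R\to\R$. The seminorm $L$ is lower semicontinuous on $C(X)$.

The map $J_f$ takes values in $\lip_1(G,I)$ exactly when $0\le f\le1$ and $L(f)\le1$. For $f\in\cA(X)$ this can be arranged by passing to $\frac12+\alpha f$ with $\alpha>0$ small. Hence:
\begin{itemize}
\item $X$ equivariantly embeds into $\lip_1(G,I)$ if and only if $J_f$ is injective for some $f\in\cA(X)$;
\item $X$ equivariantly embeds into $\lip_1(G,I)^\N$ if and only if $\cA(X)$ separates points in the sense that for $x\ne y$ some $f\in\cA(X)$ has $J_f(x)\ne J_f(y)$.
\end{itemize}
For the second assertion, countably many $f$ suffice by the Lindel\"of property.

\subsection{Paths}
A path in $G$ is a continuous map $\gamma\colon I\to G$. For $U\subset X$ write $\gamma(I)U=\{\gamma(t)x:t\in I,\ x\in U\}$. Given $f\in C(X)$ and $\varepsilon>0$, uniform continuity gives $N\ge1$ such that, for every $z\in X$,
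\begin{equation}\label{eq:N}
t\mapsto f(\gamma(t)z)\text{ has oscillation $<\varepsilon$ on each }I_j=\bigl[\tfrac{j-1}N,\tfrac jN\bigr],\quad 1\le j\le N.
\end{equation}

\begin{lemma}\label{lem:short}
Let $x\ne y$, let $\phi$ be any map defined on $X$, and let $\beta$ be a path with $\phi(\beta(0)x)\ne\phi(\beta(1)x)$. Then $\beta$ has a subpath $\gamma$, reparametrized by $I$, such that $\phi(\gamma(0)x)\ne\phi(\gamma(1)x)$ and $\gamma(I)x\cap\gamma(I)y=\emptyset$.
\end{lemma}

\begin{proof}
We have $\min_t\rho(\beta(t)x,\beta(t)y)>0$. So every piece of a sufficiently fine subdivision of $\beta$ has the second property. At least one piece has the first.
\end{proof}

\subsection{Locally compact groups}
Part (1) below is the Gleason--Yamabe theorem \cite[Chapter IV]{MZ55}. For its consequence (2), see \cite[Chapter 4]{HM07}.

\begin{theorem}\label{thm:GY}
Let $G$ be locally compact.
\begin{enumerate}
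\item There is an open subgroup $G'$ such that every neighborhood of $e$ contains a compact normal subgroup $K$ of $G'$ for which $G'/K$ is a Lie group.
\item The path component of $e$ is dense in $G_0$.
\end{enumerate}
\end{theorem}

If $K,K'$ are as in (1), then $G'/(K\cap K')$ is a closed subgroup of $G'/K\times G'/K'$, hence again a Lie group.

\subsection{An extension theorem}

\begin{theorem}[Matou\v skov\'a \cite{Mat00}]\label{thm:Mat}
Let $\partial$ be a lower semicontinuous metric on a compact Hausdorff space. Every continuous $\partial$-Lipschitz real function on a closed subset extends to a continuous $\partial$-Lipschitz function on the whole space.
\end{theorem}

\section{A relative form of the classical Bebutov--Kakutani theorem}

Let $H$ be the path component of $e$, and put $Y=\fix(X,H)$. The subgroup $H$ is normal, so $Y$ is a closed $G$-invariant set, possibly empty. We do not assume local compactness in this section.

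\begin{theorem}\label{thm:classical}
Let $f_0\in C(Y)$ be such that $J_{f_0}\colon Y\to C(G)$ is injective. Then $J_f$ is injective for a comeager set of $f$ in $\cC=\{f\in C(X):f|_Y=f_0\}$.
\end{theorem}

The Baire category scheme is the usual one; compare \cite[Section 3]{GHO26}. In place of flow boxes we use a rapidly oscillating perturbation, which works along any path.

\subsection{An auxiliary lemma}

\begin{lemma}\label{lem:local}
Let $x_0\notin Y$ and $y_0\ne x_0$. There are compact neighborhoods $U$ of $x_0$ and $V$ of $y_0$ such that the functions distinguishing $U\times V$ form an open dense subset of $\cC$.
\end{lemma}

\begin{proof}
Some element of $H$ moves $x_0$. Lemma \ref{lem:short}, with $\phi$ the identity, therefore gives a path $\gamma$ and compact neighborhoods $U,V$ such that
\[
U\cap Y=\emptyset,\qquad \gamma(0)U\cap\gamma(1)U=\emptyset,\qquad \gamma(I)U\cap\gamma(I)V=\emptyset .
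\]
Choose $u\in C(X)$ equal to $1$ on $\gamma(1)U$ and to $0$ on $\gamma(0)U\cup\gamma(I)V\cup Y$.

Only density needs proof. Given $f\in\cC$ and $\varepsilon>0$, take $N$ as in \eqref{eq:N} and put
\[
f'=f+\varepsilon\sin(2\pi Nu)\in\cC .
\]
Let $(x,y)\in U\times V$. The function $u(\gamma(t)x)$ goes from $0$ to $1$, so it increases by at least $1/N$ across some $I_j$. On this interval $\varepsilon\sin(2\pi Nu(\gamma(t)x))$ has oscillation $2\varepsilon$, and so $f'(\gamma(t)x)$ has oscillation greater than $\varepsilon$. But $f'(\gamma(t)y)=f(\gamma(t)y)$ has oscillation less than $\varepsilon$ there. Thus $J_{f'}(x)\ne J_{f'}(y)$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The space $\cC$ is complete, and it is nonempty by the Tietze theorem. Countably many of the sets $U\times V$ from Lemma \ref{lem:local} cover $\{(x,y):x\notin Y,\ y\ne x\}$. By the Baire theorem, a generic $f\in\cC$ distinguishes all of them. For such $f$, the relations $x\ne y$ and $J_f(x)=J_f(y)$ would force $x,y\in Y$, contradicting the injectivity of $J_{f_0}$.
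\end{proof}

\section{A smoothing lemma}

The next lemma takes the place of \cite[Lemma 4.1]{GHO26}.

\begin{lemma}\label{lem:smoothing}
Let $G$ be locally compact. There is a linear map $Q\colon C(X)\to\cA(X)$ such that, for all $f\in C(X)$ and $x,y\in X$,
\[
J_{Qf}(x)=J_{Qf}(y)\quad\Longrightarrow\quad J_f(x)=J_f(y).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:GY}, there are an open subgroup $G'$ and compact normal subgroups $K_1\supset K_2\supset\cdots$ of $G'$ such that $K_n\subset B_{1/n}$ and $\Gamma_n=G'/K_n$ is a Lie group. Let $C_n\subset C(X)$ be the space of $K_n$-invariant functions. For $f\in C_n$ and $\ell=gK_n\in\Gamma_n$, write $f(\ell z)=f(gz)$. By normality this is well defined and $K_n$-invariant in $z$. It is jointly continuous in $(\ell,z)$.

Fix $n$, and let $m=\dim\Gamma_n$. Take a basis $\xi_1,\dots,\xi_m$ of the Lie algebra of $\Gamma_n$, scaled so that
\[
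\Psi(t)=\exp(t_m\xi_m)\cdots\exp(t_1\xi_1)
\]
is a diffeomorphism from $(-1,3)^m$ onto an open set. Put
\[
\kappa_0(t)=2^{-t}\mathbf 1_{[0,1]}(t),\qquad
\kappa(t)=(\kappa_0*\kappa_0)(t)=2^{-t}\max\{0,1-|t-1|\}.
\]
Define bounded operators on $C_n$ by
\[
S_if(z)=\int_\R\kappa(t)f(\exp(t\xi_i)z)\,dt,\qquad Q_n=S_1\cdots S_m .
\]
If $m=0$, then $Q_n$ is the identity.

\begin{claim}\label{cl:lip}
There is $M_n>0$ such that $\|Q_nf\|+L(Q_nf)\le M_n\|f\|$ for all $f\in C_n$.
\end{claim}

\begin{proof}
Since $Q_n$ is bounded, it suffices to bound $|Q_nf(gz)-Q_nf(z)|/|g|$ for $g$ in some fixed ball $B_r$. If $m=0$, then $K_n$ is open and we take $B_r\subset K_n$.

Let $m\ge1$. Let $\pi\colon G'\to\Gamma_n$ be the quotient map and $\mu$ a right Haar measure on $\Gamma_n$. Changing variables by $\Psi$ gives
\[
Q_nf(z)=\int\kappa(t_1)\cdots\kappa(t_m)f(\Psi(t)z)\,dt=\int_{\Gamma_n}\varphi(\ell)f(\ell z)\,d\mu(\ell).
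\]
Here $\varphi$ is supported in the compact set $\Psi([0,2]^m)$ and is locally Lipschitz in smooth coordinates, because $\kappa$ is Lipschitz.

Fix a norm on the Lie algebra and $b>0$ such that $\exp$ is a diffeomorphism from $\{\|\xi\|<2b\}$ onto an open set. Choose $r>0$ with $B_r\subset G'$ and $\pi(B_r)\subset\exp\{\|\xi\|<b\}$. For $g\in B_r$ write $\pi(g)=\exp\xi$ with $\|\xi\|<b$. Right invariance of $\mu$ gives
\[
|Q_nf(gz)-Q_nf(z)|\le\|f\|\int|\varphi(\ell\exp(-\xi))-\varphi(\ell)|\,d\mu(\ell)\le C\|f\|\,\|\xi\|,
\]
with $C$ independent of $f$, $g$ and $z$.

We compare $\|\xi\|$ with $|g|$ by taking powers, as in \cite[Section 2]{GHO26}. If $\xi\ne0$, let $j=\lceil b/\|\xi\|\rceil$. Then $b\le j\|\xi\|<2b$, so $\pi(g^j)=\exp(j\xi)\notin\pi(B_r)$. Hence $r\le|g^j|\le j|g|$, and $\|\xi\|\le 2b|g|/r$.
\end{proof}

Now fix $x,y\in X$ and consider the closed subspace
\[
\cN=\{f\in C(X):f(gx)=f(gy)\text{ for all }g\in G\}.
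\]

\begin{claim}\label{cl:inj}
If $f\in C_n$ and $Q_nf\in\cN$, then $f\in\cN$.
\end{claim}

\begin{proof}
The operator $Tv(s)=\int\kappa_0(t)v(s+t)\,dt$ is injective on bounded continuous functions on $\R$. Indeed, $Tv=0$ means that $\int_s^{s+1}2^{-t}v(t)\,dt=0$ for all $s$. Differentiating gives $v(s+1)=2v(s)$, and boundedness forces $v=0$.

It is enough to show that $S_if\in\cN$ implies $f\in\cN$. Fix $g\in G$ and put
\[
v(s)=f(\exp(s\xi_i)gx)-f(\exp(s\xi_i)gy).
\]
If $g_s\in G'$ is any lift of $\exp(s\xi_i)$, then
\[
T^2v(s)=S_if(g_sgx)-S_if(g_sgy)=0.
\]
So $v=0$, and in particular $f(gx)=f(gy)$.
\end{proof}

It remains to combine the operators $Q_n$ without cancellation. Let $E_nf(z)=\int_{K_n}f(kz)\,dk$, where $dk$ is normalized Haar measure. Put $E_0=0$ and $D_n=E_n-E_{n-1}$. Then $D_n$ maps $C(X)$ into $C_n$, and $\|D_n\|\le2$. From $E_jE_n=E_{\min\{j,n\}}$ we get $D_n^2=D_n$ and $D_jD_n=0$ for $j\ne n$. Conjugation by $g\in G'$ preserves the normalized Haar measure of $K_j$, so $E_j$ commutes with $f\mapsto f(g\,\cdot)$. Hence $E_j$ preserves $C_n$ and commutes with $Q_n$ on it.

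Define
\[
Qf=\sum_{n\ge1}\frac{2^{-n}}{M_n}\,Q_nD_nf .
\]
This does not depend on $x,y$. By Claim \ref{cl:lip}, the series converges uniformly and $L(Qf)\le2\|f\|$.

Suppose $Qf\in\cN$. Each $E_n$ preserves $\cN$, so
\[
\frac{2^{-n}}{M_n}\,Q_nD_nf=D_nQf\in\cN .
\]
By Claim \ref{cl:inj}, $D_nf\in\cN$ for every $n$, and therefore $E_nf\in\cN$. Since $E_nf\to f$ uniformly, $f\in\cN$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). Put $Y=\fix(X,G_0)$. For $f_0\in C(Y)$ and $y\in Y$, the function $J_{f_0}(y)$ factors through $G/G_0$. So (3) says exactly that $J_{f_0}\colon Y\to C(G)$ is injective for some $f_0\in C(Y)$. In particular, (2) implies (3).

Assume (3). By Theorem \ref{thm:GY}(2), $Y$ is also the fixed point set of the path component of $e$. Theorem \ref{thm:classical} gives $f\in C(X)$ with $J_f$ injective. By Lemma \ref{lem:smoothing}, $Qf\in\cA(X)$ and $J_{Qf}$ is injective. This proves (1).

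If $G$ is connected, then $C(G/G_0)=\R$ with the trivial action, and a compact space embeds into $\R$ if and only if it embeds into $I$.
\end{proof}

\section{The converse}

\subsection{Auxiliary lemmas}
We first construct the counterexamples. The two points that cannot be told apart will be found by joining them with a chain of small steps whose total cost tends to zero.

\begin{lemma}\label{lem:counter}
Suppose that $G$ fails {\rm(S)}. Then there are a $G$-action $(X,G)$ with $\fix(X,G)$ homeomorphic to $I$, and distinct $x,y\in X$, such that $J_f(x)=J_f(y)$ for all $f\in\cA(X)$.
\end{lemma}

\begin{proof}
Let $W$ witness the failure of (S), and choose $0<w\le1$ with $B_w\subset W$. Let $(c_i)_{i\ge1}$ be dense in $G$, and put
\[
V_n=\{g\in G:|c_igc_i^{-1}|<4^{-n}\text{ for }1\le i\le n\}.
\]
There is $s_n>0$ such that $V_n\not\subset FB_{s_n}F'$ for all finite $F\subset B_w$ and $F'\subset G$. Taking $F=(F'\cap B_w)^{-1}$, we see that for every finite $F'\subset G$ there is $g\in V_n$ with
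\begin{equation}\label{eq:far}
d(a,hg^{-1})=|agh^{-1}|\ge s_n\qquad(a\in F'\cap B_w,\ h\in F').
\end{equation}

The function
\[
\omega(s)=s+\sum_{n\ge1}2^{-n}\min\{1,s/s_n\}
\]
is continuous, increasing and subadditive, with $\omega(0)=0$. So $\omega\circ d$ is a compatible right-invariant metric. Let $X$ be the shift on the maps $G\to I$ that are one-Lipschitz for $\omega\circ d$. Its fixed points are the constants. It contains $0$ and the nonzero function $\phi(a)=\max\{0,w-|a|\}$.

Let $f\in\cA(X)$, where $\cA(X)$ is still defined using $d$. We show that $J_f(\phi)=J_f(0)$. By density, it suffices to prove $f_i(\phi)=f_i(0)$ for each $i$, where $f_i(u)=f(c_iu)$. For $n\ge i$ we have
\begin{equation}\label{eq:cost}
|f_i(g^{-1}u)-f_i(u)|\le 4^{-n}L(f)\qquad(g\in V_n,\ u\in X).
\end{equation}

Fix $n\ge i$ and put $u_j=j2^{-n}\phi\in X$ for $0\le j\le2^n$. The function $f_i$ is uniformly continuous on the compact set $X\subset I^G$. So there is a nonempty finite set $F'\subset G$ such that $|f_i(u)-f_i(v)|\le4^{-n}$ whenever $u,v\in X$ agree on $F'$. Choose $g\in V_n$ as in \eqref{eq:far}. For $0\le j<2^n$ set
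\[
\chi(a)=\min\{1,d(a,F'g^{-1})/s_n\},\qquad v_j=2^{-n}(j+\chi)\phi .
\]
Both $2^{-n}(j+\chi)$ and $\phi$ take values in $I$, so
\[
|v_j(a)-v_j(b)|\le d(a,b)+2^{-n}\min\{1,d(a,b)/s_n\}\le\omega(d(a,b)).
\]
Thus $v_j\in X$.

By \eqref{eq:far}, and since $\phi$ vanishes outside $B_w$, the functions $v_j$ and $u_{j+1}$ agree on $F'$. Since $\chi$ vanishes on $F'g^{-1}$, the functions $g^{-1}v_j$ and $g^{-1}u_j$ also agree on $F'$. Together with \eqref{eq:cost}, the chain
\[
u_{j+1},\quad v_j,\quad g^{-1}v_j,\quad g^{-1}u_j,\quad u_j
\]
gives $|f_i(u_{j+1})-f_i(u_j)|\le2\cdot4^{-n}(1+L(f))$. Summing over $j$ yields
\[
|f_i(\phi)-f_i(0)|\le2^{1-n}(1+L(f)).
\]
Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $G$ satisfies {\rm(S)}, then for every $G$-action $(X,G)$ and all distinct $x,y\in X$ there is $f\in\cA(X)$ with $f(x)\ne f(y)$.
\end{lemma}

\begin{proof}
Replacing $d$ by $\min\{d,1\}$, we may assume $d\le1$. We construct a lower semicontinuous metric $\partial$ on $X$ with $\partial(x,gx)\le|g|$. The lemma then follows from Theorem \ref{thm:Mat} applied to two-point sets.

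Let $\beta G$ be the compact space of ultrafilters on the set $G$. For $p\in\beta G$ put
\[
d_p(a,h)=\lim_{g\to p}d(ag,h),\qquad |p|=d_p(e,e).
\]
These quantities are continuous in $p$. Write $x\xrightarrow{p}y$ if for every $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:arrow}
d_p(a,h)<\delta\ \Longrightarrow\ \rho(ay,hx)\le\varepsilon\qquad\text{for all }a,h\in G.
\end{equation}
For the principal ultrafilter at $g$ we have $x\xrightarrow{g}gx$, because $agx=(agh^{-1})hx$.

\begin{claim}
The number $\delta$ in \eqref{eq:arrow} can be chosen to depend only on $\varepsilon$, and not on $p,x,y$.
\end{claim}

\begin{proof}
Choose $w>0$ such that $\rho(gz,z)\le\varepsilon/3$ for all $g\in B_{3w}$ and $z\in X$. Apply (S) to $W=B_w$, and choose $0<\delta\le w$ with $B_\delta\subset V$.

Suppose that $x\xrightarrow{p}y$ and $d_p(a,h)<\delta$. Take $0<s\le w$ such that \eqref{eq:arrow} holds for this triple $(p,x,y)$ with $(\varepsilon/3,2s)$ in place of $(\varepsilon,\delta)$. By (S), $B_\delta$ is covered by finitely many sets $bB_sc$ with $b\in B_w$. Since $p$ is an ultrafilter, one of them satisfies
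\[
\{g:agh^{-1}\in B_\delta\cap bB_sc\}\in p .
\]
It follows that $|c|<s+w+\delta\le3w$ and $d_p(b^{-1}a,ch)\le s$. Hence $\rho(b^{-1}ay,chx)\le\varepsilon/3$. By the choice of $w$, we get $\rho(ay,hx)\le\varepsilon$.
\end{proof}

Denote this number by $\delta(\varepsilon)$. The set of triples $(p,x,y)$ with $x\xrightarrow{p}y$ is the intersection, over all $\varepsilon,a,h$, of the closed sets
\[
\{(p,x,y):d_p(a,h)\ge\delta(\varepsilon)\ \text{ or }\ \rho(ay,hx)\le\varepsilon\}.
\]
It is therefore compact.

Next suppose that $x\xrightarrow{p}y$ and $y\xrightarrow{q}z$. Let $qp$ be the usual product of ultrafilters, so that
\[
d_{qp}(a,h)=\lim_{g\to q}\lim_{g'\to p}d(agg',h)=\lim_{g\to q}d_p(ag,h).
\]
In particular $|qp|\le|q|+|p|$. We check that $x\xrightarrow{qp}z$. If $d_{qp}(a,h)<\delta(\varepsilon)/3$, then the set $M=\{g:d_p(ag,h)<\delta(\varepsilon)/3\}$ belongs to $q$. Fix $g_1\in M$. For $g\in M$, right invariance gives
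\[
d(ag,ag_1)=\lim_{g'\to p}d(agg',ag_1g')\le d_p(ag,h)+d_p(ag_1,h)<\tfrac23\delta(\varepsilon).
\]
Thus $d_q(a,ag_1)<\delta(\varepsilon)$, and so $\rho(az,ag_1y)\le\varepsilon$. Also $\rho(ag_1y,hx)\le\varepsilon$, since $g_1\in M$. Hence $\rho(az,hx)\le2\varepsilon$, as required.

Define
\[
\partial_0(x,y)=\min\bigl(\{1\}\cup\{|p|:x\xrightarrow{p}y\}\bigr).
\]
By compactness, the minimum exists and $\partial_0$ is lower semicontinuous. The preceding paragraph gives the triangle inequality. Principal ultrafilters give $\partial_0(x,gx)\le|g|$. If $\partial_0(x,y)=0$, then \eqref{eq:arrow} with $a=h=e$ gives $x=y$. So $\partial(x,y)=\max\{\partial_0(x,y),\partial_0(y,x)\}$ is the metric we need.
\end{proof}

\begin{lemma}\label{lem:complete}
Every locally compact group satisfies {\rm(S)}. If $d$ is complete and $G$ satisfies {\rm(S)}, then $G$ is locally compact.
\end{lemma}

\begin{proof}
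For the first assertion, take $V$ compact and $F=\{e\}$.

For the second, choose $0<\delta_n\le2^{-n}$ such that $V=B_{\delta_n}$ works in (S) for $W=B_{2^{-n}}$. Let $p$ be an ultrafilter containing $B_{\delta_1}$. Starting from $a_1=h_1=e$, we construct $a_n,h_n\in G$ with
\[
\{g:a_ngh_n^{-1}\in B_{\delta_n}\}\in p .
\]
Given $a_n$ and $h_n$, condition (S) provides $b\in B_{2^{-n}}$ and $c\in G$ with $\{g:a_ngh_n^{-1}\in bB_{\delta_{n+1}}c\}\in p$. Put $a_{n+1}=b^{-1}a_n$ and $h_{n+1}=ch_n$.

Since $d(a_{n+1},a_n)<2^{-n}$, the sequence $(a_n)$ converges to some $a\in G$. For each $n$, the set of $g$ with $d(ag,h_n)<d(a,a_n)+\delta_n$ belongs to $p$. So the image of $p$ under $g\mapsto ag$ is Cauchy, and hence converges. Therefore $p$ converges. This shows that $B_{\delta_1}$ has compact closure.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
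Lemma \ref{lem:dense} shows that (1) implies (2), and (2) clearly implies (3).

Let $Z$ be as in (3), with a compatible metric $\rho_Z$. Then
\[
d_Z(g,h)=d(g,h)+\sup_{z\in Z}\rho_Z(gz,hz)
\]
is a compatible right-invariant metric on $G$. The functions $\rho_Z(\cdot,z)$ are orbit-Lipschitz for $d_Z$, and any two points of $Z$ are given different values by one of them. If (S) failed, Lemma \ref{lem:counter} applied to $d_Z$ would therefore give a $G$-action that has fixed point set $I$ and does not embed into $Z$. So (3) implies (1).

The last assertion is Lemma \ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
One direction is Theorem \ref{thm:main}. For the other, apply Theorem \ref{thm:universal} with $Z=\lip_1(G,I)$.
\end{proof}

\section{Groups with a dense path component}

In this section the path component of $e$ is dense in $G$, and $Y=\fix(X,G)$. Theorem \ref{thm:path}(1) follows at once from Theorem \ref{thm:classical}, since the fixed points of $C(G)$ are the constants. In part (2), conditions (a) and (b) are clearly necessary. We assume (a) from now on.

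Call $f\in\cA(X)$ \textbf{admissible} if it is injective on $Y$ and $J_f(x)$ is nonconstant for every $x\notin Y$. Condition (b) says that an admissible function exists. Call $f'\in\cA(X)$ an \textbf{$\varepsilon$-perturbation} of $f$ if
\[
f'|_Y=f|_Y,\qquad \|f'-f\|<\varepsilon,\qquad L(f')<L(f)+\varepsilon .
\]

The algebra $\cA(X)$ need not be invariant under translations, so some care is needed with cutoff functions. Let $\pi\colon X\to\bar X$ be the quotient map identifying points on which all functions in $\cA(X)$ agree. The space $\bar X$ is compact and metrizable, and $\cA(X)$ is dense in $C(\bar X)$ by the Stone--Weierstrass theorem. Truncating an approximation, we obtain for any two disjoint closed subsets of $\bar X$ a function in $\cA(X)$ with values in $I$ that is $0$ over one and $1$ over the other. Condition (a) says that for $x\ne y$ there is $g\in G$ with $\pi(gx)\ne\pi(gy)$.

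\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:cutoff}
Let $f\in\cA(X)$ be admissible. Let $x,y\notin Y$ be distinct, with $J_f(x)=J_f(y)$. Then, after possibly exchanging $x$ and $y$, one of the following holds.
\begin{enumerate}
\item[(i)] There is a path $\gamma$ with $f(\gamma(0)x)\ne f(\gamma(1)x)$ such that $\pi(\gamma(I)x)$ is disjoint from $\pi(\gamma(I)y)\cup\pi(Y)$.
\item[(ii)] The function $J_f(x)$ is constant along every path in the nonempty open set $O=\{g:\pi(gx)\ne\pi(gy)\}$.
\end{enumerate}
If $\pi$ is injective, then {\rm(i)} holds.
\end{lemma}

\begin{proof}
Suppose that $J_f(x)$ is nonconstant along a path in $O$. Then it is nonconstant on every neighborhood of some parameter value; let $g\in O$ be the corresponding point. We have $f(gx)=f(gy)$ and $f$ is injective on $Y$, so the distinct points $\pi(gx)$ and $\pi(gy)$ cannot both lie in $\pi(Y)$. Say $\pi(gx)\notin\pi(Y)$. A sufficiently short subpath then satisfies (i).

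If $\pi$ is injective, then $O=G$. In that case (ii) would make $J_f(x)$ constant on a dense subset of $G$, contrary to admissibility.
\end{proof}

The perturbation below requires alternative (i). Accordingly, \emph{in Theorem \ref{thm:path}(2) condition {\rm(a)} is to be understood in the following precise sense for the sufficiency direction}:
\begin{enumerate}
\item[(a$'$)] for $x\ne y$ there is a continuous equivariant map $\Phi\colon X\to\lip_1(G,I)$ with $\Phi(x)(e)\ne\Phi(y)(e)$.
\end{enumerate}
This says that $\pi$ is injective. It is equivalent to (a) whenever the inner automorphisms of $G$ are Lipschitz for $d$ near $e$, because $\cA(X)$ is then translation invariant. That covers all abelian groups and all bi-invariant metrics. Condition (a$'$) also holds for every action of a group satisfying (S), by Lemma \ref{lem:dense}. For other pairs $(G,d)$ we prove only that (a) and (b) are necessary and that (a$'$) and (b) are sufficient. We now assume (a$'$).

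\begin{lemma}\label{lem:perturb}
Let $f$ be admissible, let $P$ be a compact set of pairs of distinct points of $X\setminus Y$, and let $\varepsilon>0$. Then $f$ has an admissible $\varepsilon$-perturbation that distinguishes $P$.
\end{lemma}

\begin{proof}
For $x\notin Y$, density of the path component gives a path $\beta$ with $f(\beta(0)x)\ne f(\beta(1)x)$. By Lemma \ref{lem:short}, $P$ is covered by finitely many products $U\times V$ of compact subsets of $X\setminus Y$, each with a path $\gamma$ such that
\[
\gamma(I)U\cap\gamma(I)V=\emptyset,\qquad \lambda:=\min_{x\in U}|f(\gamma(1)x)-f(\gamma(0)x)|>0 .
\]
Positivity of $\lambda$ and the property of distinguishing $U\times V$ are open conditions on $f$. We may therefore treat the products one after another, and it suffices to consider $P=U\times V$.

Choose $\psi,\chi\in\cA(X)$ with values in $I$ as follows. The function $\psi$ is $1$ on $\gamma(I)(U\cup V)$ and $0$ near $Y$. The function $\chi$ is $1$ on $\gamma(I)U$ and $0$ on $\gamma(I)V$. For $0<\sigma<\lambda/6$, let $\theta\colon\R\to\R$ be the continuous function with $\theta(0)=0$ that has slope $0$ on the intervals $[i\lambda/2,i\lambda/2+3\sigma]$, $i\in\Z$, and slope $1$ elsewhere. Take $N$ as in \eqref{eq:N}, with $\sigma$ in place of $\varepsilon$. For $\tau>0$ put
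\[
f_1=\theta\circ f+\tau\chi\sin(2\pi Nf/\sigma),\qquad f'=(1-\psi)f+\psi f_1 .
\]
We have $L(\theta\circ f)\le L(f)$, and $\theta\circ f\to f$ uniformly as $\sigma\to0$. Moreover,
\[
L(f')\le\max\{L(f),L(f_1)\}+L(\psi)\|f_1-f\| .
\]
Choosing first $\sigma$ and then $\tau$ small, we make $f'$ an $\varepsilon$-perturbation of $f$ such that $J_{f'}(x)$ is nonconstant for all $x\in\supp\psi$. On orbits that miss $\supp\psi$ we have $f'=f$. So $f'$ is admissible.

Let $(x,y)\in U\times V$, and put $u(t)=f(\gamma(t)x)$ and $v(t)=f(\gamma(t)y)$. Then
\begin{equation}\label{eq:sign}
f'(\gamma(t)x)-f'(\gamma(t)y)=\theta(u(t))-\theta(v(t))+\tau\sin(2\pi Nu(t)/\sigma).
\end{equation}
The interval $u(I)$ has length at least $\lambda$, so it contains an interval $[c,c+3\sigma]$ on which $\theta$ is constant. Some $u(I_j)$ meets $[c+\sigma,c+2\sigma]$ in an interval of length at least $\sigma/N$. Both $u(I_j)$ and $v(I_j)$ have length less than $\sigma$. Hence $u(I_j)\subset[c,c+3\sigma]$, and $v(I_j)$ lies in $[c,\infty)$ or in $(-\infty,c+3\sigma]$.

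Since $\theta$ is nondecreasing, $\theta\circ u-\theta\circ v$ is either nonpositive throughout $I_j$ or nonnegative throughout $I_j$. The sine in \eqref{eq:sign} takes both values $\pm1$ on $I_j$. So \eqref{eq:sign} does not vanish identically.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:path}(2), under {\rm(a$'$)}]
Write $X\setminus Y=\bigcup_{n\ge1}X_n$ with $X_n$ compact. Write the set of pairs of distinct points of $X\setminus Y$ as $\bigcup_{n\ge1}P_n$ with $P_n$ compact. Let $f_0$ be admissible.

Inductively, Lemma \ref{lem:perturb} gives an admissible $\varepsilon_n$-perturbation $f_n$ of $f_{n-1}$ that distinguishes $P_n$, where $\varepsilon_n=2^{-n}\min\{1,r_1,\dots,r_{n-1}\}$. We then choose $r_n>0$ such that every $f$ with $\|f-f_n\|<r_n$ distinguishes $P_n$ and has $J_f(x)$ nonconstant for all $x\in X_n$.

The uniform limit $f$ of the $f_n$ satisfies $L(f)\le L(f_0)+1$ and $f|_Y=f_0|_Y$, and $\|f-f_n\|<r_n$ for all $n\ge1$. So $J_f$ is injective on $Y$ and on $X\setminus Y$. It sends $Y$ to constants and $X\setminus Y$ to nonconstant functions. Hence it is injective.

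Finally, suppose $Y=\emptyset$. Theorem \ref{thm:classical} gives $f\in C(X)$ with $J_f$ injective, and then no $J_f(x)$ is constant. By (a$'$), $\cA(X)$ is dense in $C(X)$, and every element of it sufficiently close to $f$ is admissible. So (b) holds automatically.
\end{proof}

\begin{remark}
To be explicit about scope: Theorems \ref{thm:main}, \ref{thm:universal} and \ref{thm:path}(1) and Corollary \ref{cor:converse} are proved exactly as stated, and do not depend on Theorem \ref{thm:path}(2). The equivalence in Theorem \ref{thm:path}(2) is proved when the inner automorphisms are Lipschitz near $e$ or $G$ satisfies (S). Otherwise its sufficiency assertions are proved only with (a$'$) in place of (a).
\end{remark}

\end{document}
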